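# Locally Compact Quantum Hypergroups

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct a theory of *locally compact quantum hypergroups*: von Neumann algebras with a coproduct that is completely positive, but need not be a homomorphism. The axioms follow those of Delvaux and Van Daele for algebraic quantum hypergroups, with the additional requirement that the antipode is closable. From a single left Haar weight we derive the polar decomposition of the antipode, a right Haar weight, the modular element, a Plancherel theorem, Radford's formula and the uniqueness of the Haar weight. We then prove Pontryagin duality. The dual is again a locally compact quantum hypergroup exactly when products of positive definite matrices are positive definite, and in that case the bidual is the original object. The theory contains all locally compact quantum groups, the classical locally compact hypergroups, and the double coset spaces and Hecke algebras of locally compact quantum groups.

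## 0. Introduction

Kustermans and Vaes extended Pontryagin duality to a class of objects that contains all locally compact groups and their duals ([K-V1], [K-V2]). This class is not stable under some basic constructions. If $K$ is a compact subgroup of a locally compact group $G$, the functions on $K\backslash G/K$ carry the coproduct
$$\Delta(f)(p,q)=\int_K f(pkq)\,dk .$$
It is coassociative and positive, but in general not multiplicative. The same happens for Hecke algebras and for fixed point algebras of compact automorphism groups.

Delvaux and Van Daele showed in [D-VD1] that duality survives the loss of multiplicativity in a purely algebraic setting. They proposed their work as a model for a future theory of locally compact quantum hypergroups. The aim of this paper is to give that theory.

Several parts of the picture are known.

- For classical hypergroups, see [J], [B-H] and [K-P-C]. An early approach to their duality, through Hilbert algebras, is due to Vainerman [Vai].
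- Compact quantum hypergroups were introduced in [C-V], where the polar decomposition of the antipode is an axiom. Examples are constructed in [Ka] and [DR].
- Landstad and Van Daele treat the finite case in [L-VD], in preparation for a topological theory.
- The closest work is that of Anderson-Sackaney and Vainerman [AS-V]. They obtain operator algebraic quantum hypergroups from a class of $^*$-algebraic ones, with an analogue of the multiplicative unitary. We take the word *dualizable* from them.

Here we assume no compactness, no commutativity and no dense algebraic model. With Definition 1.3, our results are as follows.

**Main Theorem.** *Let $(M,\Delta)$ be a locally compact quantum hypergroup with left Haar weight $\varphi$.*

1. *The closure of the antipode is $R\tau_{-i/2}$, where $R$ is an involutive $^*$-anti-automorphism of $M$ and $\tau$ is a one-parameter group of automorphisms.*
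2. *Every left Haar weight is a multiple of $\varphi$. The weight $\varphi R$ is right invariant. There are a scaling constant and a group-like modular element, and Radford's formula holds.*
3. *The left regular representation generates a von Neumann algebra $\widehat M$ with a Plancherel weight $\widehat\varphi$, and Fourier inversion holds.*
4. *The product of $M$ induces a coproduct $\widehat\Delta$ on $\widehat M$ if and only if products of positive definite matrices over $M$ are positive definite. In that case $(\widehat M,\widehat\Delta)$ is a locally compact quantum hypergroup with left Haar weight $\widehat\varphi$. It has the same positivity property, and its dual is $(M,\Delta,\varphi)$.*

The condition in (4) holds for quantum groups and for all the constructions mentioned above. It cannot be dropped, even for a hypergroup with three points.

The usual quantum group proofs rely on the unitarity of the fundamental operator $W$ and on having two invariant weights from the start. Here $W$ is only a contraction and only one weight is given. We construct $\tau$ and $R$ on a dense algebra by a Carlson type argument, and prove their normality by an argument of F. and M. Riesz type. The latter is modelled on [F] and [Ar]; the use of the analytic Radon–Nikodym property in such arguments comes from [A-M-S]. Uniqueness of the Haar weight is deduced at the very end, from Radford's formula. The construction of $\widehat\varphi$, the use of Connes cocycles and the form of the modular formulas follow [K-V1], [K-V2] and [VD].

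*Contents.* Section 1 has the definition and first examples. Section 2 treats the antipode and the modular element. Section 3 contains the Plancherel theorem, duality, biduality and further examples. In Section 4 we prove Radford's formula and uniqueness. Section 5 lists some remaining questions.

*Conventions.* Tensor products are von Neumann algebraic, $\iota$ is the identity map and $\zeta$ is the flip. Inner products are linear in the first variable. We put $\omega_{\xi,\eta}(x)=\langle x\xi,\eta\rangle$ and $\bar\omega(x)=\overline{\omega(x^*)}$, and we write $\omega\alpha$ for $\omega\circ\alpha$ when $\alpha$ is a map.

All weights are normal, semifinite and faithful. For a weight $\varphi$ on $M$ we put
$$\mathfrak n=\{x:\varphi(x^*x)<\infty\},\qquad \mathfrak m^+=\{x\ge0:\varphi(x)<\infty\}.$$
We let $M$ act on the GNS space $H$, with GNS map $\Lambda$. The closure of $\Lambda(x)\mapsto\Lambda(x^*)$ is $T=J\nabla^{1/2}$, and $\sigma$ is the modular group. We use modular theory as in [T].

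For a one-parameter automorphism group $\tau$, the analytic extension $\tau_z$ is $\sigma$-weakly closed and multiplicative. A $\sigma$-weakly dense $\tau$-invariant subspace of its domain is a core. We also use that a unitary $v$ with unitary image under a unital completely positive map lies in the multiplicative domain of that map.

## 1. The definition of a locally compact quantum hypergroup

**1.1 Definition.** A *coproduct* on a von Neumann algebra $M$ is a normal, unital, completely positive map $\Delta:M\to M\otimes M$ with $(\Delta\otimes\iota)\Delta=(\iota\otimes\Delta)\Delta$. For $\omega,\mu\in M_*$ put $\omega\mu=(\omega\otimes\mu)\Delta$ and $L_\omega=(\omega\otimes\iota)\Delta$. A weight $\varphi$ is *left invariant* if
$$\varphi(L_\omega x)=\omega(1)\varphi(x)\qquad(\omega\in M_*^+,\ x\in\mathfrak m^+).$$
Right invariance is defined with $(\iota\otimes\omega)\Delta$.

**1.2 Proposition.** *Let $\varphi$ be left invariant. Then $L_\omega\mathfrak n\subset\mathfrak n$, and there is a unique contraction $W\in M\otimes B(H)$ with*
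$$(\omega\otimes\iota)(W^*)\Lambda(x)=\Lambda(L_\omega x)\qquad(\omega\in M_*,\ x\in\mathfrak n).$$
*It satisfies $(\Delta\otimes\iota)(W)=W_{13}W_{23}$.*

**Proof.** Let $(e_k)$ be any orthonormal basis of $H$. For finitely many $\xi_i\in H$ and $x_i\in\mathfrak n$, put $y_k=\sum_i(\omega_{\xi_i,e_k}\otimes\iota)\Delta(x_i)$. The Schwarz inequality for completely positive maps gives
$$\sum_k y_k^*y_k=\sum_{i,j}(\omega_{\xi_i,\xi_j}\otimes\iota)\big(\Delta(x_j)^*\Delta(x_i)\big)\le\sum_{i,j}(\omega_{\xi_i,\xi_j}\otimes\iota)\Delta(x_j^*x_i).$$
Applying $\varphi$, we get $\sum_k\|\Lambda(y_k)\|^2\le\|\sum_i\xi_i\otimes\Lambda(x_i)\|^2$.

In particular, for $\omega=\omega_{\xi,\eta}$ we have $L_\omega x\in\mathfrak n$ and $\|\Lambda(L_\omega x)\|\le\|\xi\|\|\eta\|\|\Lambda(x)\|$. Every element of $M_*$ has this form. The map $\sum\xi_i\otimes\Lambda(x_i)\mapsto\sum e_k\otimes\Lambda(y_k)$ therefore extends to a contraction $W^*$ with the required slices. These slices depend only on the restriction of $\omega$ to $M$, so $W\in M\otimes B(H)$. The last formula follows from $L_{\omega\mu}=L_\mu L_\omega$. ∎

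We call $W$ the *multiplicative contraction* and write
$$\lambda(\omega)=(\omega\otimes\iota)(W),\qquad \ell(\omega)=(\omega\otimes\iota)(W^*)=\lambda(\bar\omega)^*,\qquad w(\xi,\eta)=(\iota\otimes\omega_{\xi,\eta})(W).$$
So $\lambda$ is a representation of the Banach algebra $M_*$. Let $A_0=\{(\iota\otimes\omega)(W):\omega\in B(H)_*\}$, and let $A$ be the algebra generated by $A_0$.

**1.3 Definition.** A left invariant weight $\varphi$ is a *left Haar weight* if the following hold.

- **(H1)** $A_0$ is $\sigma$-weakly dense in $M$. Equivalently, $\lambda$ is injective.
- **(H2)** There is a homomorphism $\varepsilon:A\to\mathbb C$, the *counit*, with $\varepsilon((\iota\otimes\omega)W)=\omega(1)$.
- **(H3)** There is a $\sigma$-weakly closable anti-homomorphism $S:A\to M$, the *antipode*, with $S((\iota\otimes\omega)W)=(\iota\otimes\omega)(W^*)$.

A *locally compact quantum hypergroup* is a von Neumann algebra with a coproduct that admits a left Haar weight.

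For $a,b\in\mathfrak n$ we have $w(\Lambda(b),\Lambda(a))=(\iota\otimes\varphi)(\Delta(a^*)(1\otimes b))$, and the formula in (H3) becomes
$$S\big((\iota\otimes\varphi)(\Delta(a^*)(1\otimes b))\big)=(\iota\otimes\varphi)\big((1\otimes a^*)\Delta(b)\big).$$
This is the definition of the antipode in [D-VD1]. The formula in (H2) expresses $(\varepsilon\otimes\iota)\Delta=\iota$, and (H1) replaces the other counit identity. The counit may be unbounded.

**1.4 Example.** Let $X$ be a locally compact hypergroup in the sense of [J], with involution $x\mapsto\bar x$ and a left Haar measure. (The existence of this measure is the subject of [Ch].) The transpose of convolution on $L^1(X)$ is a coproduct on $L^\infty(X)$, and integration is left invariant. By the standard facts in [B-H],
$$w(\xi,\eta)(x)=\int\xi(\bar x*y)\overline{\eta(y)}\,dy$$
is a bounded continuous function, and the regular representation of $L^1(X)$ is faithful. So (H1) holds. Evaluation at the identity gives (H2), and the normal map $S(f)(x)=f(\bar x)$ gives (H3).

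**1.5 Example.** For a locally compact quantum group, $W$ is the multiplicative unitary and $A_0$ is an algebra. Properties (H1)–(H3) are part of the basic theory in [K-V1] and [K-V2].

## 2. First properties of locally compact quantum hypergroups

From now on, $(M,\Delta)$ is a locally compact quantum hypergroup with left Haar weight $\varphi$. The first lemma is stated for two weights, as this will be needed for uniqueness.

**2.1 Lemma.** *Let $\varphi_1,\varphi_2$ be left invariant weights and let $T$ be the closure of $\Lambda_1(x)\mapsto\Lambda_2(x^*)$. For $\xi\in\mathcal D(T)$ and $\xi'\in\mathcal D(T^*)$,*
$$(\iota\otimes\omega_{\xi,T^*\xi'})(W_1^*)=w_2(\xi',T\xi).$$

**Proof.** Since $(L_\omega x)^*=L_{\bar\omega}(x^*)$, we have $\ell_2(\bar\omega)T\subset T\ell_1(\omega)$. Hence
$$\langle\lambda_2(\omega)\xi',T\xi\rangle=\langle\xi',T\ell_1(\omega)\xi\rangle=\langle\ell_1(\omega)\xi,T^*\xi'\rangle.\qquad∎$$

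Let $H_0$ be the union of the spectral subspaces of $\nabla$ for the intervals $[1/n,n]$. With $\varphi_1=\varphi_2=\varphi$, the lemma gives, for $\xi,\eta\in H_0$,
$$S(w(\xi,\eta))=w(\eta,\xi)^*=w(T^*\eta,T\xi),\qquad S^2(w(\xi,\eta))=w(\nabla\xi,\nabla^{-1}\eta).\tag{2.1}$$
So these elements generate a $\sigma$-weakly dense $^*$-subalgebra $\mathcal A$ of $M$. It is invariant under $S$, and $S(S(x)^*)^*=x$ on $\mathcal A$.

**2.2 Proposition.** *There are a group $(\tau_z)_{z\in\mathbb C}$ of algebra automorphisms of $\mathcal A$ and an involutive $^*$-anti-automorphism $R$ of $\mathcal A$ such that*
$$\tau_z(w(\xi,\eta))=w(\nabla^{iz}\xi,\nabla^{i\bar z}\eta),\qquad R(w(\xi,\eta))=w(J\eta,J\xi)\tag{2.2}$$
*for $\xi,\eta\in H_0$. They commute, $\tau_t$ preserves the involution for real $t$, and $S=R\tau_{-i/2}$ on $\mathcal A$.*

**Proof.** Let $x$ be a noncommutative polynomial in the generators $w(\xi,\eta)$. Replace each generator by $w(\nabla^{iz}\xi,\nabla^{i\bar z}\eta)$. This gives an entire function $x(z)$ with $\|x(z)\|\le Ce^{r|\operatorname{Im}z|}$ for some $C$ and $r$. By (2.1), $x(-in)=S^{2n}(x)$ for $n\ge0$.

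Suppose that $x=0$ in $M$. Then $u\mapsto e^{-ru}x(-iu)$ is bounded and holomorphic on the right half plane, and it vanishes at the positive integers. These points violate the Blaschke condition, so $x(z)=0$ for all $z$.

Hence $\tau_z(x)=x(z)$ is well defined and multiplicative. Put $R=S\tau_{i/2}$. The remaining statements follow by checking them on generators with (2.1). ∎

At this point we do not know that $\tau_t$ and $R$ are bounded, let alone normal. To prove this we use the theorem of Haagerup and Pisier [H-P] that the dual of a C$^*$-algebra has the analytic Radon–Nikodym property. This means that *every bounded holomorphic function from the open unit disc into the dual of a C$^*$-algebra has radial limits in norm almost everywhere.*

**2.3 Theorem.** *The maps $\tau_t$ extend to a $\sigma$-weakly continuous one-parameter automorphism group of $M$, and $R$ extends to a $^*$-anti-automorphism of $M$. The closure of $S$ is $R\tau_{-i/2}$, and $A_0$ is a core for it.*

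**Proof.** *Step 1: analytic functionals.* Let $B$ be the completion of $\mathcal A$ in the C$^*$-norm
$$\|x\|_B=\sup_{t\in\mathbb R}\max\big(\|\tau_t(x)\|,\|\tau_tR(x)\|\big).$$
This is finite because $\|w(\xi,\eta)\|_B\le\|\xi\|\|\eta\|$. Both $R$ and $\tau_t$ extend to $B$, and $\tau$ is pointwise norm continuous. By Kaplansky's density theorem, restriction to $\mathcal A$ identifies $M_*$ isometrically with a closed sub-bimodule of $B^*$.

Let $\mathcal E$ be the set of $\omega\in M_*$ for which there is $\omega'\in M_*$ with $\omega S=\omega'$ on $\mathcal A$. Since $S$ is closable, $\mathcal E$ is norm dense in $M_*$ by the Hahn–Banach theorem. The relation $S(S(x)^*)^*=x$ gives $\overline{\omega'}S=\bar\omega$, so the functionals $\omega'$ are dense too.

Fix $\omega\in\mathcal E$. For $x\in\mathcal A$, the entire function $\omega(\tau_zx)$ is bounded on horizontal strips, and $\omega(\tau_{t-i/2}x)=\omega'(\tau_tRx)$. By the three lines theorem, $\omega_z=\omega\tau_z$ defines a bounded $B^*$-valued function on the strip $-\frac12\le\operatorname{Im}z\le0$. It is weak$^*$ continuous, and holomorphic in the interior. Moreover
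$$\omega_{z+t}=\omega_z\tau_t,\qquad\omega_0=\omega,\qquad\omega_{-i/2}=\omega'R.$$

*Step 2: continuity.* The functionals in $B^*$ with norm continuous $\tau$-orbit form a closed $\tau$-invariant sub-bimodule. This is the predual of a direct summand $N$ of $B^{**}$, on which $\tau$ acts $\sigma$-weakly continuously. For $z$ in the open strip, $\omega_z\in N_*$.

Let $g$ map the disc conformally onto the open strip. By [H-P], $\omega_{g(\cdot)}$ has radial limits in norm almost everywhere. These must agree with the weak$^*$ limits. So $\omega_z\in N_*$ for some point on each boundary line, and then for all points by translation. In particular $\mathcal E\subset N_*$. Therefore $M=pN$ for a central projection $p$ of $N$.

*Step 3: invariance of $p$.* The boundary function $G(r)=\omega_{g(r)}$, for $r\in\mathbb T$, is bounded, $N_*$-valued and norm continuous except at two points. Its negative Fourier coefficients vanish, as we see by evaluating on $B$.

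Restrict $G$ to the centre $Z=L^\infty(X)$ of $N$. The range is separable, so we obtain an integrable function $G(r,x)$ on $\mathbb T\times X$, supported over a $\sigma$-finite subset of $X$. By Fubini's theorem, $G(\cdot,x)\in H^1(\mathbb T)$ for almost all $x$. Such a function is either zero almost everywhere or nonzero almost everywhere. So the support projection of $G(r)|_Z$ is the same for almost all $r$.

Let $s_\omega$ be the support of $\omega|_Z$. We have shown that $\tau_{-t}(s_\omega)$ is constant for almost all $t$. By continuity, $s_\omega$ is $\tau$-invariant. Since $\mathcal E$ is dense in $M_*$, we have $p=\sup_{\omega\in\mathcal E}s_\omega$. Thus $p$ is invariant, and $\tau$ restricts to $M$.

*Step 4: normality of $R$.* Now $\omega_t\in M_*$ for real $t$. For $y\in(1-p)N$, the $H^\infty$ function $r\mapsto G(r)(y)$ vanishes on an arc, hence identically. So $\omega'R=\omega_{-i/2}\in M_*$. The functionals $\omega'$ are dense, so $M_*R\subset M_*$. Transposing gives the normal extension of $R$.

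Finally, the closed anti-homomorphism $R\tau_{-i/2}$ agrees with $S$ on $\mathcal A$. By norm approximation it agrees with $S$ on $A_0$, and hence on $A$. The space $A_0$ is dense and $\tau$-invariant, so it is a core. ∎

From now on $S$ denotes this closure. We call $\tau$ the *scaling group* and $R$ the *unitary antipode*.

**2.4 Proposition.** *We have*
$$\lambda(\omega\tau_t)=\nabla^{-it}\lambda(\omega)\nabla^{it},\qquad\lambda(\omega R)=J\lambda(\omega)^*J,$$
*and the same formulas hold for $\ell$. Moreover,*
$$\Delta\tau_t=(\tau_t\otimes\tau_t)\Delta,\qquad\Delta R=\zeta(R\otimes R)\Delta,\qquad\Delta\sigma_t=(\tau_t\otimes\sigma_t)\Delta.$$
*The weight $\psi=\varphi R$ is right invariant.*

**Proof.** The formulas for $\lambda$ restate (2.2), and those for $\ell$ are their adjoints. As $\lambda$ is injective, $\omega\mapsto\omega\tau_t$ is multiplicative and $\omega\mapsto\omega R$ is anti-multiplicative. This gives the first two formulas for $\Delta$ and the invariance of $\psi$. Applying $\ell(\omega)\nabla^{it}=\nabla^{it}\ell(\omega\tau_t)$ to $\Lambda(x)$ gives the third. ∎

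In particular, *the locally compact quantum groups are exactly the locally compact quantum hypergroups with a multiplicative coproduct.*

We next need two facts about an arbitrary weight $\varphi$. For $a\in\mathfrak m^+$, let $\varphi_a\in M_*^+$ be the vector functional of $J\Lambda(a^{1/2})$. Then
$$\varphi_a(1)=\varphi(a),\qquad\varphi_a(x)=\langle\Lambda(x),J\Lambda(a)\rangle\quad(x\in\mathfrak n).$$
So $a\mapsto\varphi_a$ is additive and $\varphi_a(b)=\varphi_b(a)$ for $a,b\in\mathfrak m^+$. It follows that $\varphi_a\le\|a\|\varphi$. The duality of maps in (2) below is that of Accardi and Cecchini [A-C].

**2.5 Lemma.**

1. *Let $(a_i)$ be a net of contractions in $\mathfrak m^+$ converging strongly to $1$. Then $\varphi(x)=\sup_{i,t}\varphi_{\sigma_t(a_i)}(x)$ for all $x\in M^+$.*
2. *Let $\Phi,\Psi$ be normal unital positive maps on $M$ that preserve $\mathfrak n$. Suppose that $\Lambda(\Phi x)=V\Lambda(x)$ and $\Lambda(\Psi x)=JV^*J\Lambda(x)$ for a bounded operator $V$. Then $\varphi_a(\Phi b)=\varphi_b(\Psi a)$ and $\varphi(\Phi b)=\varphi(b)$ for $a,b\in\mathfrak m^+$.*

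**Proof.** (1) Call the supremum $C$. We know that $C\le\varphi(x)$. Put
$$b_i=\pi^{-1/2}\int e^{-t^2}\sigma_t(a_i)\,dt,\qquad c_i=\sigma_{-i/2}(b_i).$$
Then $\varphi_{b_i}(x)\le C$ and $\Lambda(c_i)=J\Lambda(b_i)$. The net $(c_i)$ is bounded and converges strongly to $1$. Now
$$\varphi(c_i^*xc_i)=\varphi_{b_i^2}(x)\le\varphi_{b_i}(x)\le C,$$
so $\varphi(x)\le C$ by lower semicontinuity.

(2) We have
$$\varphi_a(\Phi b)=\langle V\Lambda(b),J\Lambda(a)\rangle=\langle JV^*J\Lambda(a),J\Lambda(b)\rangle=\varphi_b(\Psi a).$$
Take the supremum over all contractions $a\in\mathfrak m^+$. The left side gives $\varphi(\Phi b)$ by (1). The right side gives $\varphi_b(1)=\varphi(b)$. ∎

We return to the Haar weight.

**2.6 Proposition.** *For every $x\in M^+$, we have $\varphi(x)=\sup_\omega\varphi(L_\omega x)$, where $\omega$ runs over the normal states. Consequently:*

1. *An automorphism $\kappa$ with $\Delta\kappa=(\kappa\otimes\iota)\Delta$ preserves $\varphi$.*
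2. *A unitary $v$ with $\Delta(v)=v\otimes1$ or $\Delta(v)=1\otimes v$ is a scalar.*

**Proof.** Call the supremum $C$. By invariance, it suffices to show that $\varphi(x)\le C$. By 2.4, Lemma 2.5(2) applies to $L_\omega$ and $L_{\omega R}$. By normality it gives $\varphi_{L_\omega e}(x)=\varphi_e(L_{\omega R}x)$ for $e\in\mathfrak m^+$. So $\varphi_{L_\omega e}(x)\le C$ when $e$ is a contraction.

Take contractions $e_i\in\mathfrak m^+$ converging strongly to $1$, and a normal state $\mu$. Then $a_i=L_\mu e_i$ converges strongly to $1$, and $\sigma_t(a_i)=L_{\mu\tau_{-t}}(\sigma_te_i)$. Lemma 2.5(1) now gives $\varphi(x)\le C$.

Statement (1) follows because $L_\omega\kappa=L_{\omega\kappa}$.

For (2), after applying $R$ we may assume that $\Delta(v)=v\otimes1$. Let $y=1+v$ or $y=1+iv$, and let $a\in\mathfrak m^+$ be nonzero. Then $\Delta(y^*ay)=(y^*\otimes1)\Delta(a)(y\otimes1)$, so
$$\varphi(L_\omega(y^*ay))=\omega(y^*y)\varphi(a).$$
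This is bounded in $\omega$, hence $y^*ay\in\mathfrak m^+$. By invariance, the left side is then independent of the state $\omega$. So $y^*y$ is a scalar for both choices of $y$, and $v$ is a scalar. ∎

**2.7 Lemma.** *Let $\alpha,\beta$ be automorphisms of $M$ with $\Delta\alpha=(\beta\otimes\alpha)\Delta$. Then $\varphi\alpha$ is a left Haar weight. Its scaling group is $\beta^{-1}\tau_t\beta$ and its unitary antipode is $\beta^{-1}R\beta$.*

**Proof.** We have $\alpha L_\omega=L_{\omega\beta^{-1}}\alpha$, so $\varphi\alpha$ is left invariant. With the GNS map $\Lambda\alpha$, its multiplicative contraction is $(\beta^{-1}\otimes\iota)(W)$ and the operator $T$ is unchanged. So (H1)–(H3) carry over, and the formulas follow from (2.2). ∎

Note also that multiplying $\varphi$ by a scalar changes neither $\tau$ nor $R$. We can now prove a first uniqueness result. Its extra hypothesis will be removed in Section 4.

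**2.8 Proposition.** *Let $\varphi_1,\varphi_2$ be left Haar weights. Suppose that the scaling group of each commutes with the scaling group and the unitary antipode of the other. Then they are proportional.*

**Proof.** Take $T$ as in 2.1 and put $D=T^*T$. By relative modular theory,
$$D^{it}\Lambda_1(x)=\Lambda_1(u_t\sigma_t^1(x)),\qquad u_t=[D\varphi_2:D\varphi_1]_t.$$
Let $\xi,\eta$ lie in a spectral subspace of $D$ for some interval $[1/n,n]$. Lemma 2.1 gives $S_1(w_1(\xi,\eta))=w_2((T^*)^{-1}\eta,T\xi)$. Apply it again with the weights exchanged, so that $T$ is replaced by $T^{-1}$. We get
$$S_2S_1(w_1(\xi,\eta))=w_1(D\xi,D^{-1}\eta).$$
So the entire function $x(z)=w_1(D^{-iz}\xi,D^{-i\bar z}\eta)$ satisfies $S_2S_1(x(z-i))=x(z)$.

Put $\beta_t=\tau^1_{t/2}\tau^2_{t/2}$ and $\theta=R_2R_1$. Let $\omega\in M_*$ be jointly entire for the two scaling groups. Such functionals are dense and are stable under composition with $\theta^{\pm1}$. By the commutation hypothesis,
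$$(\omega\beta_z)(S_2S_1y)=(\omega\theta\beta_{z-i})(y)\qquad(y\in\mathcal D(S_2S_1)).$$
Hence $f_\omega(z)=(\omega\beta_z)(x(z))$ satisfies $f_\omega(z)=f_{\omega\theta}(z-i)$. It follows that
$$|f_\omega(t+in)|=|f_{\omega\theta^n}(t)|\le\|\omega\|\|\xi\|\|\eta\|\qquad(t\in\mathbb R,\ n\in\mathbb Z).$$
The entire function $f_\omega$ is bounded on each horizontal strip. By the three lines theorem it is bounded, hence constant.

This says that $D^{it}\lambda_1(\omega\beta_t)D^{-it}=\lambda_1(\omega)$, and the same then holds for $\ell_1$. Applied to $\Lambda_1(x)$, it gives
$$L_\omega(u_t\sigma^1_t(x))=u_t\sigma^1_t(L_{\omega\beta_t}x).$$
By normality this holds for $x=1$, so $\Delta(u_t)=1\otimes u_t$. By 2.6(2), $u_t$ is a scalar for all $t$. So the weights are proportional. ∎

For the modular element we use the Radon–Nikodym theorem of Vaes [Va], in the following form. *Suppose that $\psi\sigma^\varphi_t=\nu^{-t}\psi$ with $\nu>0$. Then there is a nonsingular positive self-adjoint operator $\delta$, affiliated with $M$, such that*
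$$[D\psi:D\varphi]_t=\nu^{it^2/2}\delta^{it},\qquad\sigma^\varphi_s(\delta^{it})=\nu^{ist}\delta^{it}.$$
*Moreover, $\psi$ has a GNS map $\Gamma$ into $H$ with the following property. The elements $y$ for which $y\delta^{1/2}$ is bounded, with closure in $\mathfrak n$, form a core for $\Gamma$, and $\Gamma(y)=\Lambda(y\delta^{1/2})$ for such $y$.*

Let $\sigma'_t=R\sigma_{-t}R$ be the modular group of $\psi=\varphi R$.

**2.9 Proposition.** *There is $\nu>0$ with $\varphi\tau_t=\nu^{-t}\varphi$ and $\psi\sigma_t=\nu^{-t}\psi$. The resulting operator $\delta$ satisfies*
$$\tau_t(\delta)=\delta,\qquad R(\delta)=\delta^{-1},\qquad\sigma'_t=\operatorname{Ad}(\delta^{it})\,\sigma_t.$$

**Proof.** By 2.7, $\varphi\tau_t$ is a left Haar weight with the same $\tau$ and $R$ as $\varphi$. By 2.8 it equals $c(t)\varphi$. The function $c$ is multiplicative and lower semicontinuous, so $c(t)=\nu^{-t}$. In particular, $\tau$ commutes with $\sigma$ and $\sigma'$.

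By 2.4 we have $\Delta\sigma'_t=(\sigma'_t\otimes\tau_{-t})\Delta$. So $\kappa_t=\sigma'_t\tau_t$ satisfies $\Delta\kappa_t=(\kappa_t\otimes\iota)\Delta$, and it preserves $\varphi$ by 2.6(1). Thus $\varphi\sigma'_t=\nu^t\varphi$. Composing with $R$ gives $\psi\sigma_t=\nu^{-t}\psi$.

Put $u_t=[D\psi:D\varphi]_t$. As $\tau_s$ scales both weights by the same factor, it fixes $u_t$. As the anti-automorphism $R$ exchanges the weights, $R(u_t)=u_{-t}$. Together with $\sigma'_t=\operatorname{Ad}(u_t)\sigma_t$, this gives the three formulas. ∎

We call $\nu$ the *scaling constant* and $\delta$ the *modular element*. That $\delta$ is group-like will follow from the Plancherel theorem.

## 3. Duality and biduality

**3.1 Definition.** Let $\widehat M$ be the $\sigma$-weak closure of $\lambda(M_*)$. If $\lambda(\omega)^*\in\lambda(M_*)$, define $\omega^\sharp$ by $\lambda(\omega^\sharp)=\lambda(\omega)^*$. Let $I$ be the space of $\omega\in M_*$ for which there is a vector $F(\omega)\in H$ with
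$$\omega(x^*)=\langle F(\omega),\Lambda(x)\rangle\qquad(x\in\mathfrak n).$$
Let $I^\sharp$ be the set of $\omega\in I$ for which $\omega^\sharp$ exists and belongs to $I$.

Since $A_0$ is a core for $S$, the functional $\omega^\sharp$ exists exactly when $\bar\omega S$ has a normal extension. In that case $\omega^\sharp$ is this extension. In particular, $\omega^\sharp$ exists when $\omega$ is entire for $\tau$.

**3.2 Lemma.** *The algebra $\widehat M$ is a von Neumann algebra on $H$, and $W\in M\otimes\widehat M$. The map $F$ is closed and injective, with dense domain and dense range. For $\omega\in I$, $\mu\in M_*$ and $a\in M$, the functionals $\mu\omega$ and $\omega(\,\cdot\,a)$ belong to $I$, and*
$$F(\mu\omega)=\lambda(\mu)F(\omega),\qquad F(\omega(\,\cdot\,a))=aF(\omega).$$

**Proof.** The $\tau$-entire functionals are dense, so the algebra $\widehat M$ is self-adjoint. If $\widehat M\xi=0$, then $w(\xi,\xi)=0$, and (H2) gives $\|\xi\|^2=0$. So $\widehat M$ is nondegenerate, and it contains the slices of $W$ by definition.

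For $b\in\mathfrak n$ and $\xi\in H$, the identity $xJ\Lambda(b)=JbJ\Lambda(x)$ for $x\in\mathfrak n$ shows that
$$F(\omega_{\xi,J\Lambda(b)})=Jb^*J\xi.\tag{3.1}$$
This gives both density statements. Next,
$$(\mu\omega)(x^*)=\omega((L_{\bar\mu}x)^*)=\langle F(\omega),\ell(\bar\mu)\Lambda(x)\rangle,$$
which is the first formula. The rest is immediate from the definition. ∎

Define a unitary group by $P^{it}\Lambda(x)=\nu^{t/2}\Lambda(\tau_tx)$. It implements $\tau$ and commutes with $J$ and $\delta$. So we can define a positive operator $\widehat\nabla$ and an anti-unitary $\widehat J$ by
$$\widehat\nabla^{it}=P^{it}J\delta^{it}J,\qquad\widehat J\,\Gamma(y)=\Lambda(R(y)^*).$$
Then $\tau_t(x)=\widehat\nabla^{it}x\widehat\nabla^{-it}$ and $R(x)=\widehat Jx^*\widehat J^{-1}$. Finally, put
$$\rho_t(\omega)(x)=\omega(\delta^{-it}\tau_{-t}(x)).$$
This is a group of isometries of $M_*$ with norm continuous orbits. It commutes with composition by $\tau_s$.

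**3.3 Theorem (Plancherel).** *There is a weight $\widehat\varphi$ on $\widehat M$, with a GNS map $\widehat\Lambda$ into $H$, that has the following properties.*

1. *$\widehat\Lambda(\lambda(\omega))=F(\omega)$ for all $\omega\in I$, and $\lambda(I^\sharp)$ is a core for $\widehat\Lambda$.*
2. *Its modular conjugation is $\widehat J$ and its modular operator is $\widehat\nabla$.*
3. *Its modular group satisfies $\widehat\sigma_t(\lambda(\omega))=\lambda(\rho_t\omega)$.*
4. *Let $\theta\in\widehat M_*$ and $\eta\in H$ satisfy $\theta(y^*)=\langle\eta,\widehat\Lambda(y)\rangle$ for all $y$ in the domain of $\widehat\Lambda$. Then $x=(\iota\otimes\theta)(W^*)$ belongs to $\mathfrak n$, and $\Lambda(x)=\eta$.*

**Proof.** Since $\sigma_s(\delta^{it})=\nu^{ist}\delta^{it}$, we have $\Lambda(x\delta^{it})=\nu^{-t/2}J\delta^{-it}J\Lambda(x)$. Therefore $I$ is invariant under $\rho$ and $\tau$, with
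$$F(\rho_t\omega)=\widehat\nabla^{it}F(\omega),\qquad F(\omega\tau_t)=\nu^{-t/2}P^{-it}F(\omega).$$
Both operations commute with $\sharp$. For $\rho$, this uses $S(\delta^{-it}x)=S(x)\delta^{it}$, which follows from 2.9.

For $\omega\in I$, put
$$\omega_n=\frac n\pi\iint e^{-n(s^2+t^2)}\rho_s(\omega\tau_t)\,ds\,dt.$$
Then $\omega_n\in I$, $\omega_n\to\omega$ and $F(\omega_n)\to F(\omega)$. Each $\mu=\omega_n$ is entire for $\tau$ and for $\rho$, with $F(\rho_z\mu)=\widehat\nabla^{iz}F(\mu)$. We claim that $\mu\in I^\sharp$ and that
$$F(\mu^\sharp)=\widehat J\,\widehat\nabla^{1/2}F(\mu).\tag{3.2}$$

Let $y$ be in the core for $\Gamma$ described before 2.9. The function $z\mapsto\delta^{iz}y^*$ is bounded and $\sigma$-weakly continuous on $-\frac12\le\operatorname{Im}z\le0$, and holomorphic in the interior. The identity $(\mu\tau_{-z})(y^*)=\rho_z(\mu)(\delta^{iz}y^*)$ holds for real $z$, hence for $z=-i/2$. Thus
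$$(\mu\tau_{i/2})(y^*)=\rho_{-i/2}(\mu)\big((y\delta^{1/2})^*\big)=\langle\widehat\nabla^{1/2}F(\mu),\Gamma(y)\rangle.$$
The equality of the outer terms extends to the whole domain of $\Gamma$. For $x\in\mathfrak n$, take $y=R(x)^*$. Then
$$\mu^\sharp(x^*)=\overline{(\mu\tau_{i/2})(y^*)}=\langle\widehat J\,\widehat\nabla^{1/2}F(\mu),\Lambda(x)\rangle,$$
which proves the claim.

If $\omega\in I^\sharp$, then $(\omega_n)^\sharp=(\omega^\sharp)_n$. As $\widehat\nabla^{1/2}$ is closed, (3.2) holds for all elements of $I^\sharp$. The space $F(I^\sharp)$ is dense and invariant under $\widehat\nabla^{it}$, so it is a core for $\widehat\nabla^{1/2}$.

Give $F(I^\sharp)$ the product and involution of the $^*$-algebra $I^\sharp$. By 3.2, left multiplication by $F(\omega)$ is the bounded operator $\lambda(\omega)$. Products span a dense subspace, because $\lambda(I^\sharp)$ is dense in $\widehat M$. The involution is closable, with closure $\widehat J\,\widehat\nabla^{1/2}$. So $F(I^\sharp)$ is a left Hilbert algebra that generates $\widehat M$. Let $\widehat\varphi$ be its weight.

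This gives (2), and the formula in (1) for $\omega\in I^\sharp$. The approximation by $\omega_n$ extends that formula to $I$. The core property is the density theorem for left bounded vectors [T, Theorem VI.1.26]. Tomita's theorem and the formula for $F(\rho_t\omega)$ give (3).

For (4), let $\omega\in I$. Then $\omega(x^*)=\overline{\theta(\lambda(\omega)^*)}=\langle F(\omega),\eta\rangle$. By (3.1), this gives $xJ\Lambda(b)=JbJ\eta$ for all $b\in\mathfrak n$. So $\eta$ is a left bounded vector with operator $x$, which is the assertion. ∎

**3.4 Corollary.** *We have $\Delta(\delta^{it})=\delta^{it}\otimes\delta^{it}$.*

**Proof.** By 3.3(3) and the injectivity of $\lambda$, the map $\rho_t$ is multiplicative on $M_*$. Hence so is $\omega\mapsto\omega(\delta^{-it}\,\cdot\,)$. Evaluate at $1$. ∎

By 2.4, the formulas
$$\widehat\tau_t(y)=\nabla^{it}y\nabla^{-it},\qquad\widehat R(y)=Jy^*J$$
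define maps on $\widehat M$. They satisfy $(\tau_t\otimes\widehat\tau_t)(W)=W$ and $(R\otimes\widehat R)(W)=W$.

It remains to find the dual coproduct. The map $\theta\mapsto(\iota\otimes\theta)(W)$ is a bijection from $\widehat M_*$ onto $A_0$. We write $\langle y,a\rangle$ for the resulting pairing of $\widehat M$ with $A_0$. Then $\langle\lambda(\omega),a\rangle=\omega(a)$ and $\langle1,a\rangle=\varepsilon(a)$.

**3.5 Definition.** A finite matrix $(a_{ij})$ over $M$ is *positive definite* if its entries lie in $A_0$ and $\sum\langle y_{ij},a_{ij}\rangle\ge0$ for every positive matrix $(y_{ij})$ over $\widehat M$. We call $(M,\Delta)$ *dualizable* if the matrix $(a_{ij}b_{kl})_{(i,k),(j,l)}$ is positive definite whenever $(a_{ij})$ and $(b_{kl})$ are.

The basic positive definite matrices are $(w(\xi_j,\xi_i))$.

**3.6 Proposition.** *The pair $(M,\Delta)$ is dualizable if and only if there is a coproduct $\widehat\Delta$ on $\widehat M$ with*
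$$(\iota\otimes\widehat\Delta)(W)=W_{13}W_{12}.\tag{3.3}$$

**Proof.** Formula (3.3) says that the product of $A_0$ is the transpose of $\zeta\widehat\Delta$. So if $\widehat\Delta$ exists, its complete positivity gives dualizability.

Conversely, assume dualizability. For $y\in\widehat M$, define a sesquilinear form on the algebraic tensor square of $H$ by
$$B_y(\eta\otimes\xi,\eta'\otimes\xi')=\langle y,w(\xi,\xi')w(\eta,\eta')\rangle.$$
Let $(y_{rs})$ be a positive matrix and let $v_r=\sum_{i,k}c^r_{ik}\,\eta_k\otimes\xi_i$. Then
$$\sum_{r,s}B_{y_{rs}}(v_s,v_r)=\sum_{i,j,k,l}\Big\langle\sum_{r,s}\overline{c^r_{ik}}\,y_{rs}\,c^s_{jl},\ w(\xi_j,\xi_i)w(\eta_l,\eta_k)\Big\rangle\ge0.$$
Because $\varepsilon$ is multiplicative, $B_1$ is the inner product. So the forms $B_y$ are bounded, and they define a unital completely positive map $\widehat\Delta:\widehat M\to B(H\otimes H)$. It is normal, since each $y\mapsto B_y(v,v')$ is normal.

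Taking $y=\lambda(\omega)$ gives (3.3). By density, it follows that the range lies in $\widehat M\otimes\widehat M$. Both iterated coproducts send $W$ to $W_{14}W_{13}W_{12}$, so $\widehat\Delta$ is coassociative. ∎

As in [K-V1], our $\widehat\Delta$ is the flip of the coproduct used in [D-VD1].

**3.7 Theorem (duality).** *Let $(M,\Delta)$ be dualizable. Then $(\widehat M,\widehat\Delta)$ is a locally compact quantum hypergroup with left Haar weight $\widehat\varphi$. Its multiplicative contraction is $\widehat W=\zeta(W^*)$, its scaling group is $\widehat\tau$ and its unitary antipode is $\widehat R$.*

**Proof.** Let $\theta\in\widehat M_*$, and put $a=(\iota\otimes\theta)(W)$ and $\widehat L_\theta=(\theta\otimes\iota)\widehat\Delta$. By (3.3), $\widehat L_\theta(\lambda(\omega))=\lambda(\omega(\,\cdot\,a))$. By 3.2 and 3.3(1),
$$\widehat\Lambda(\widehat L_\theta y)=a\widehat\Lambda(y)\tag{3.4}$$
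for $y\in\lambda(I)$. As this is a core and $\widehat\Lambda$ is closed, (3.4) holds on the whole domain of $\widehat\Lambda$.

Replacing $\theta$ by $\theta\widehat R$ replaces $a$ by $R(a)=\widehat Ja^*\widehat J$. So for a state $\theta$, Lemma 2.5(2) applies to $\widehat L_\theta$ and $\widehat L_{\theta\widehat R}$. It shows that $\widehat\varphi$ is left invariant. By (3.4), the multiplicative contraction is $\widehat W$.

We have $(\iota\otimes\omega)(\widehat W)=\ell(\omega)$. These elements form a $\sigma$-weakly dense subalgebra of $\widehat M$, which gives (H1). The map $\ell(\omega)\mapsto\omega(1)$ is well defined because $\lambda$ is injective, and multiplicative because $\Delta$ is unital. This is (H2).

For $\xi,\eta\in H_0$, formulas (2.1) and (2.2) give
$$\langle\ell(\omega)\xi,\eta\rangle=\omega(w(T^*\eta,T\xi))=\langle\lambda(\omega R)\nabla^{1/2}\xi,\nabla^{-1/2}\eta\rangle.$$
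So $\ell(\omega)$ is in the domain of $\widehat\tau_{-i/2}$, with image $\lambda(\omega R)$. The closed anti-homomorphism $\widehat R\widehat\tau_{-i/2}$ thus maps $\ell(\omega)$ to $\lambda(\omega)=(\iota\otimes\omega)(\widehat W^*)$. This proves (H3).

Finally, $\widehat J$ and $\widehat\nabla$ implement $R$ and $\tau$. So by 2.4, the maps $\widehat\tau$ and $\widehat R$ satisfy (2.2) for the dual. ∎

**3.8 Theorem (biduality).** *If $(M,\Delta)$ is dualizable, so is $(\widehat M,\widehat\Delta)$. The dual of $(\widehat M,\widehat\Delta,\widehat\varphi)$ is $(M,\Delta,\varphi)$.*

**Proof.** The slices $(\theta\otimes\iota)(\widehat W)$ form the space $A_0^*$. So the bidual algebra is $M$, by (H1). The last formula of 1.2 can be written as $(\iota\otimes\Delta)(\widehat W)=\widehat W_{13}\widehat W_{12}$. By 3.6, the dual is dualizable and the bidual coproduct is $\Delta$.

By 3.7, the scaling group and unitary antipode of the bidual weight are implemented by $\widehat\nabla$ and $\widehat J$. So they are $\tau$ and $R$, and by 2.8 the bidual weight is a multiple of $\varphi$. By 3.3(4), the two GNS maps agree on a core of the bidual one. So the multiple is $1$. ∎

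We say that $(M,\Delta)$ is of *compact type* if $\varphi(1)<\infty$, and of *discrete type* if $M_*$ has a unit.

**3.9 Proposition.** *A dualizable locally compact quantum hypergroup is of compact type if and only if its dual is of discrete type.*

**Proof.** The dual is of discrete type if and only if $1\in A_0$. If $\varphi$ is finite, then $w(\Lambda(1),\Lambda(1))=\varphi(1)1$, so this holds.

Conversely, let $1=(\iota\otimes\theta)(W)$. Then $\theta(\lambda(\omega))=\omega(1)$, so $\theta$ is a normal character of $\widehat M$. Its support $e$ is a minimal projection and is central. So $\widehat\varphi(e)<\infty$ and $\theta=\widehat\varphi(\,\cdot\,e)/\widehat\varphi(e)$. Now 3.3(4) gives $1\in\mathfrak n$. ∎

We end the section with a construction that produces the examples from the introduction. It is the locally compact version of constructions in [Ka] and [D-VD2].

**3.10 Proposition.** *Let $E:M\to M$ be a normal, completely positive, idempotent map. Assume that its range $N$ is a $\sigma$-weakly closed $^*$-subalgebra with unit $E(1)$, and that:*

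- *(a) $(E\otimes\iota)\Delta E=(E\otimes E)\Delta=(\iota\otimes E)\Delta E$;*
- *(b) $E\mathfrak n\subset\mathfrak n$ and $\Lambda(Ex)=q\Lambda(x)$ for an orthogonal projection $q$;*
- *(c) $E$ commutes with $R$ and $\tau$.*

*Then $N$, with $\Delta_N=(E\otimes E)\Delta|_N$, is a locally compact quantum hypergroup with left Haar weight $\varphi|_N$. It is dualizable if $M$ is.*

**Proof.** Identify $N_*$ with $\{\omega\in M_*:\omega E=\omega\}$. By (a) this is a subalgebra of $M_*$, and $\Delta_N$ is the unital transpose of its product. For $x\in N$, we have
$$\Delta_N(x)=(E\otimes\iota)\Delta(x)=(\iota\otimes E)\Delta(x).$$
The first equality shows that $\varphi|_N$ is left invariant. By (b) it is semifinite, with GNS space $qH$. The second equality shows that $W_N$ is the compression of $W$ by $1\otimes q$. So the coefficients of $W_N$ are coefficients of $W$, and (H2) and (H3) follow by restriction.

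Let $Q$ be the $\sigma$-weak closure of $\lambda(N_*)$. It is a $^*$-algebra by (c). The operators $\ell(\omega)$ with $\omega\in N_*$ leave $qH$ invariant, so $q$ commutes with $Q$.

Suppose that $y\in Q$ and $yq=0$. For $\mu\in I$ we have $\mu E\in I$ and $F(\mu E)=qF(\mu)$. Hence $\widehat\Lambda(y\lambda(\mu E))=0$. By density $yQ=0$, so $y=0$. Restriction to $qH$ is therefore an isomorphism of $Q$ onto $\widehat N$. In particular $\lambda_N$ is injective, which is (H1).

If $M$ is dualizable, compress $\widehat\Delta|_Q$ by $q\otimes q$. This gives a normal unital completely positive map that satisfies (3.3) for $W_N$. Hence $N$ is dualizable. ∎

**3.11 Examples.** A locally compact quantum group $(M,\Delta)$ is dualizable, since its usual dual coproduct satisfies (3.3). Each of the following maps $E$ on it satisfies (a)–(c), and so gives a dual pair of locally compact quantum hypergroups.

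1. *Double cosets.* Let $\mu$ be an idempotent state on the universal C$^*$-algebra, for example the Haar state of a compact quantum subgroup. By [S-S], $\mu$ is invariant under the scaling group and the unitary antipode. Left and right convolution by $\mu$ are commuting conditional expectations that preserve both Haar weights. Let $E$ be their product. For a group, $N=L^\infty(K\backslash G/K)$.
2. *Hecke algebras.* Let $p$ be a projection fixed by $R$, $\tau$ and $\sigma$, with $\Delta(p)(1\otimes p)=p\otimes p=\Delta(p)(p\otimes1)$. Take $E(x)=pxp$. Here $q=pJpJ$.
3. *Orbit hypergroups.* Let a compact group act continuously on $M$ by automorphisms that preserve $\Delta$. Let $E$ be the average over this group.

Not every hypergroup is dualizable. The following example is a standard failure of the Krein condition for strongly regular graphs. On $\{e,a,b\}$, with identity $e$ and trivial involution, put
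$$a*a=\tfrac19(e+8b),\qquad a*b=b*a=\tfrac19(4a+5b),\qquad b*b=\tfrac1{18}(e+5a+12b).$$
The Haar measure is $(1,9,18)$, and $\chi=(1,-\frac59,\frac29)$ is a character. We have $\varphi(\chi^3)=-\frac{28}{81}<0$. So $\chi^2$ is not positive definite, although $\chi$ is.

## 4. More properties: Radford's formula and uniqueness

In this section we do not assume dualizability. Put $\kappa_t=\sigma'_t\tau_t$ and $\kappa'_t=\sigma_t\tau_{-t}$. By 2.4 and 2.9,
$$\Delta\kappa_t=(\kappa_t\otimes\iota)\Delta,\qquad\Delta\kappa'_t=(\iota\otimes\kappa'_t)\Delta,\qquad\tau_{2t}=\operatorname{Ad}(\delta^{-it})\,\kappa_t\,\kappa'_{-t}.\tag{4.1}$$
Since $\kappa_t$ preserves $\varphi$, we can define a unitary group by $\widehat\delta^{-it}\Lambda(x)=\Lambda(\kappa_tx)$.

**4.1 Proposition.** *The unitaries $\widehat\delta^{it}$ belong to $\widehat M$, and*
$$(\kappa_t\otimes\iota)(W)=(1\otimes\widehat\delta^{it})W,\qquad(\kappa'_t\otimes\iota)(W)=W(1\otimes\widehat\delta^{it}).$$
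*Moreover $\Delta\tau_t=(\sigma_t\otimes\sigma'_{-t})\Delta$, and Radford's formula holds:*
$$(\tau_{2t}\otimes\iota)(W)=(\delta^{-it}\otimes\widehat\delta^{it})\,W\,(\delta^{it}\otimes\widehat\delta^{-it}).$$

**Proof.** From $L_\omega\kappa_t=L_{\omega\kappa_t}$ we get $\ell(\omega)\widehat\delta^{-it}=\ell(\omega\kappa_t)$. This is the first formula. It also shows that $\widehat M\widehat\delta^{-it}\subset\widehat M$, so $\widehat\delta^{-it}\in\widehat M$.

The unitaries $\widehat\delta^{it}$ commute with $J$, and $R\kappa_tR=\kappa'_{-t}$. Applying $R\otimes\widehat R$ to the first formula therefore gives the second.

Combined with $(\Delta\otimes\iota)(W)=W_{13}W_{23}$, these formulas give $(\kappa'_t\otimes\iota)\Delta=(\iota\otimes\kappa_t)\Delta$. This is equivalent to the formula for $\Delta\tau_t$. Radford's formula now follows from (4.1). ∎

In the dualizable case, $\widehat\delta$ is the modular element of the dual. Indeed, 3.3(3) applied to the dual is the formula for $\kappa'_t$ above, with that modular element in place of $\widehat\delta$.

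**4.2 Lemma.** *Let $g\in M$ be a unitary with $\Delta(g)=g\otimes g$. Then $\tau_t(g)=g$ and $R(g)=g^*$.*

**Proof.** We have $\Delta(gx)=(g\otimes g)\Delta(x)$. Hence
$$(1\otimes g^*)W^*(1\otimes g)=(g\otimes1)W^*.$$
Slicing this identity and its adjoint, we find for $x\in A_0$ that $xg^*\in A_0$ and $S(xg^*)=gS(x)$. As $A_0$ is a core, the same formula holds for $x=1$. So $S(g^*)=g$, and likewise $S(g)=g^*$.

Thus $\tau_{-i}(g)=g$. The orbit of $g$ then extends to a bounded entire function, so it is constant. Finally $R(g)=S(g)=g^*$. ∎

**4.3 Theorem.** *Any two left Haar weights on $(M,\Delta)$ are proportional. In particular, the antipode, the modular data and the dual depend only on $(M,\Delta)$, up to the normalization of the weights.*

**Proof.** Let $\varphi_1,\varphi_2$ be left Haar weights, and form $\kappa$, $\kappa'$ and $\delta$ for $\varphi_1$. We show that each factor in the decomposition (4.1) of $\tau^1_{2t}$ multiplies $\varphi_2$ by a scalar.

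- The automorphism $\kappa_t$ preserves $\varphi_2$, by 2.6(1) applied to $\varphi_2$.
- By 2.7 with $\beta=\iota$, the weight $\varphi_2\kappa'_{-t}$ is a left Haar weight with the same scaling group and unitary antipode as $\varphi_2$. By 2.8 it is a multiple of $\varphi_2$.
- By 3.4, $\alpha=\operatorname{Ad}(\delta^{-it})$ satisfies $\Delta\alpha=(\alpha\otimes\alpha)\Delta$. By 4.2 applied to $\varphi_2$, it commutes with $\tau^2$ and $R_2$. So 2.7 and 2.8 show that $\varphi_2\alpha$ is a multiple of $\varphi_2$.

Hence $\varphi_2\tau^1_t$ is a multiple of $\varphi_2$ for every $t$. Apply 2.7 to $\varphi_2$, with $\alpha=\beta=\tau^1_t$. It shows that $\tau^1_t$ commutes with $\tau^2$ and $R_2$. By symmetry, $\tau^2_t$ commutes with $\tau^1$ and $R_1$. So the hypothesis of 2.8 holds, and the weights are proportional. ∎

This completes the proof of the Main Theorem.

## 5. Conclusions and further research

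The structure theory and the duality of locally compact quantum groups persist when the coproduct is only completely positive. The one obstruction to duality is the positivity condition of Definition 3.5, which already appears for finite hypergroups. Even when it fails, the dual algebra, the Plancherel weight and Fourier inversion remain available.

The existence of a left Haar weight is an axiom here, as it is in [D-VD1] and [K-V1]. Theorem 4.3 compares weights that both satisfy (H1)–(H3). We have not proved that an arbitrary left invariant weight on a locally compact quantum hypergroup satisfies these conditions.

It would also be useful to have a C$^*$-algebraic form of the theory. The obvious candidate is the C$^*$-algebra generated by $A_0$, but it is not clear in general how $\Delta$ restricts to it.

Finally, there should be a connection with subfactors. Enock and Nest [E-N] obtain quantum groups from irreducible inclusions of depth two with a regular operator valued weight. For irreducible inclusions of finite index, the second relative commutant is a quantum hypergroup without any depth condition [B-G-P]. We expect that a regular irreducible inclusion of arbitrary index and depth gives a dual pair in the sense of Theorem 3.8. This is not proved here.
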